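\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\local}{\textsf{LOCAL}}

\title{Distributed MIS with Small Messages and Optimal Degree Dependence,\\ via Fractional Network Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that computes a maximal independent set (MIS) in $O(\log\Delta)+\poly(\log\log n)$ rounds of the \congest{} model, where $n$ is the number of nodes and $\Delta$ is the maximum degree. The term $O(\log \Delta)$ is optimal. It has been achievable with unbounded messages since 2016, but the known algorithms with $O(\log n)$-bit messages multiply it by the number of colors of a network decomposition [Ghaffari SODA'19; Ghaffari, Portmann DISC'19; Ghaffari, Grunau, Rozho\v{n} SODA'21]. We remove this factor by cycling through clusterings that each contain most nodes, and by designing an MIS process that keeps its progress when nodes are paused. More generally, with $B$-bit messages our algorithm takes $O(\log\Delta)+\frac{\log n}{B}\cdot\poly(\log\log n)$ rounds for every $1\le B\le \log n$. The second term is optimal up to the $\poly(\log\log n)$ factor.
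\end{abstract}

\tableofcontents

\section{Introduction}
Network decomposition is the standard tool for removing randomness from a distributed graph algorithm, and also for lowering its error probability. It is normally used one color at a time, so the number of colors multiplies the running time. This paper shows how to avoid that factor for the maximal independent set problem. As a result, restricting the message size to $O(\log n)$ bits no longer costs anything in the dependence on the degree.

\paragraph{Model.} The network is an $n$-node graph $G=(V,E)$ of maximum degree at most $\Delta$. Each node knows $n$, $\Delta$, and its own unique $O(\log n)$-bit identifier, and it has private random bits. In each synchronous round, a node may send one message to each neighbor. Messages are unbounded in the \local{} model and have $O(\log n)$ bits in the \congest{} model. We also consider a general limit of $B$ bits. Local computation is free. At the end, each node must know whether it belongs to the output.

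\subsection{MIS with Small Messages}
The algorithms of Luby~\cite{luby} and of Alon, Babai, and Itai~\cite{abi} compute an MIS in $O(\log n)$ rounds of \congest{}. Graphs of smaller degree allow faster algorithms. Following Barenboim, Elkin, Pettie, and Schneider~\cite{beps}, Ghaffari~\cite{gha16} gave a \local{} algorithm which, with the network decomposition of Rozho\v{n} and Ghaffari~\cite{rg20}, runs in $O(\log\Delta)+\poly(\log\log n)$ rounds. Khoury and Schild~\cite{ks25} proved a lower bound of $\Omega(\min\{\log\Delta,\sqrt{\log n}\})$ rounds, so the first term cannot be improved in general.

Ghaffari's algorithm first runs a simple randomized process for $O(\log\Delta)$ rounds. This \emph{shatters} the graph into components of $\poly(\Delta)\log n$ nodes. It then computes a network decomposition~\cite{aglp} of each component. That is, it partitions the component into clusters of small diameter and colors the clusters so that adjacent clusters have different colors. Finally, color by color, each cluster collects its topology at one node and solves the problem there. This last step needs long messages.

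Ghaffari~\cite{gha19} found a replacement with short messages. Each cluster runs $\Theta(\log n)$ independent copies of the randomized process, spending $O(1)$ bits per round on each copy, and keeps a copy that succeeded. This takes $\Theta(\log\Delta)$ rounds \emph{for each color}. Better decompositions have since led to the bounds
\[
 O\bigl(\log\Delta\cdot\sqrt{\log\log n}\bigr)+2^{O(\sqrt{\log\log n})}
 \qquad\text{and}\qquad
 O\bigl(\log\Delta\cdot\log\log n+\log^6\log n\bigr),
\]
due to Ghaffari and Portmann~\cite{gp19} and to Ghaffari, Grunau, and Rozho\v{n}~\cite{ggr21}. A bound of the second form is still quoted as the state of the art in November 2026~\cite{ddmp26}.

Further work on constructing decompositions does not remove the extra factor. Ghaffari, Grunau, Haeupler, Ilchi, and Rozho\v{n}~\cite{gghir} already obtain nearly ideal parameters in \congest{}. Moreover, there are $N$-node graphs on which polylogarithmic diameter forces $\Omega(\log N/\log\log N)$ colors~\cite{ls93}. Here the relevant $N$ is $\poly(\log n)$.

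\paragraph{Our contribution.} We change how the decomposition is used, and obtain the \local{} bound with short messages.

\begin{theorem}\label{thm:main}
There is a randomized \congest{} algorithm that computes an MIS, with high probability, in $O(\log\Delta+\log^7\log n\cdot\log\log\log n)$ rounds.
\end{theorem}

Together with~\cite{ks25}, this shows that the randomized \congest{} complexity of MIS is $\Theta(\log\Delta)$ whenever $\log^8\log n\le\log\Delta\le\sqrt{\log n}$. The running time is $o(\log n)$ for every $\Delta=n^{o(1)}$.

\paragraph{What remains open.} Theorem~\ref{thm:main} settles the dependence on $\Delta$, but it falls short of two larger goals. As a function of $n$ alone, the randomized complexity of MIS lies between $\Omega(\log n/\log\log n)$~\cite{ks26} and $O(\log n)$, and we do not narrow this gap. We also do not improve deterministic algorithms, for which see~\cite{gg24}. Finally, we have not optimized the exponent $7$, and the bound of~\cite{ggr21} remains better when $\log\Delta=o(\log^6\log n)$.

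\subsection{Rounds versus Bandwidth}
M\'etivier, Robson, Saheb-Djahromi, and Zemmari~\cite{mrsz} showed that one-bit messages suffice for an $O(\log n)$-round MIS algorithm. Their algorithm sends an optimal $O(\log n)$ bits over each edge. The algorithms of~\cite{gha19,gp19,ggr21} use fewer rounds, but they spend $\Theta(\log n\cdot\log\Delta)$ bits per edge on the parallel copies. It is natural to ask whether one can have few rounds and few bits at once.

\paragraph{Our contribution.} One can, up to $\poly(\log\log n)$ factors in the number of bits.

\begin{theorem}\label{thm:tradeoff}
For every integer $1\le B\le\log n$, there is a randomized algorithm with $B$-bit messages that computes an MIS, with high probability, in $O\bigl(\log\Delta+\frac{\log n}{B}\cdot\log^8\log n\bigr)$ rounds.
\end{theorem}

Thus the running time $O(\log\Delta)+\poly(\log\log n)$ is attainable with $\log n\cdot\poly(\log\log n)$ bits per edge in total. Any algorithm needs $\Omega(\log n/B)$ rounds (Proposition~\ref{prop:bits}).

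\paragraph{The method and its sources.} We replace the colors by a short list of clusterings, such that each node is clustered in nine tenths of them. We cycle through this list and use each clustering for only $\poly(\log\log n)$ steps at a time. Unclustered nodes are paused. The difficulty is that a paused node may return and disturb its neighbors, which could cost $\Theta(\log\Delta)$ steps at each switch. We prevent this by having paused nodes halve their marking probability in every step. A single potential per node then decreases in expectation in each active step, and grows by a bounded factor in each paused step. Clusters choose among their parallel copies by this potential, since no copy finishes in so few steps.

The pausing rule, the potential, and the selection rule are the new ingredients. The underlying process is from~\cite{gha16}, and running parallel copies in a cluster is from~\cite{gha19}. Our shattering follows~\cite{beps,gha19,mpu23}, with a sparsification step in the style of Gfeller and Vicari~\cite{gv07}. Our clusterings come from a weighted form of the algorithm of~\cite{rg20}, with the balanced coloring idea of~\cite{ggr21} and standard multiplicative weights. We prove each of these in the form that we need.

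\paragraph{Applications.} Known reductions carry Theorem~\ref{thm:main} over to two related problems. A \emph{$\beta$-ruling set} is an independent set within distance $\beta$ of every node. The proofs are in Section~\ref{sec:apps}.

\begin{corollary}[sparse graphs]\label{cor:arb}
Given an upper bound $\alpha$ on the arboricity, an MIS can be computed in $O(\log\alpha+\sqrt{\log n})$ rounds of \congest{}, with high probability.
\end{corollary}

\begin{corollary}[ruling sets]\label{cor:ruling}
For every fixed integer $\beta\ge1$, a $\beta$-ruling set can be computed in $O(\log^{1/\beta}\Delta)+\poly(\log\log n)$ rounds of \congest{}, with high probability.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}
Logarithms are in base $2$. We assume that $n$ is large and $2\le\Delta\le n$, and we write $\ell=\lceil\log\log n\rceil$. Fix any constant $c\ge1$. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-c})$. We write $N(v)$ for the neighbors of $v$, and $N[I]$ for a set $I$ together with its neighbors. A set is \emph{$5$-separated} in a graph if its nodes have pairwise distance at least $5$ there.

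\begin{definition}[clustering]
A \emph{clustering} of a graph $F$ is a family of disjoint node sets, called clusters, such that no edge of $F$ joins two different clusters. Each cluster $C$ has a rooted tree $T_C\subseteq F$ that contains $C$ and possibly other nodes. The clustering has \emph{depth} $D$ if all trees have depth at most $D$. It has \emph{congestion} $\kappa$ if each edge lies in at most $\kappa$ trees.
\end{definition}

The two endpoints of an edge store the same ordered list of the trees that use it. Each node knows its parent and children in each of its trees, and which tree belongs to its own cluster. A \emph{tree operation} is a broadcast from the root, a convergecast to the root, or a consecutive numbering of items held by the nodes. Numbering is done by counting upward and handing out ranges downward. Give each tree a fixed slot on each of its edges. Then an operation on $b$-bit values runs on all trees at once in
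\begin{equation}\label{eq:treeop}
O\bigl(D\cdot\lceil \kappa b/B\rceil\bigr)
\end{equation}
rounds with $B$-bit messages.

\begin{definition}[fractional decomposition]
Let $U\subseteq V(F)$. An \emph{$(m,D,\kappa)$-fractional decomposition} of $U$ in $F$ is a list of $m$ clusterings of $F$, each of depth $D$ and congestion $\kappa$, such that every node of $U$ is clustered in at least $9m/10$ of them.
\end{definition}

\begin{definition}[cell system]
An \emph{$(N,\rho)$-cell system} for $U$ in $F$ is a family of node-disjoint rooted subtrees of $F$, called \emph{cells}. The cells have depth at most $\rho$, together they contain $U$, and each component of $F$ contains at most $N$ of them. Two cells are \emph{adjacent} if an edge of $F$ joins them.
\end{definition}

\section{Faster MIS, Outline}\label{sec:outline}
Let $K=\Delta^5\lceil\log n\rceil$. The algorithm has three parts. The first and third use the process analyzed in Section~\ref{sec:process}.

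\paragraph{(A) Shattering into Few Cells.} The first part, proved in Section~\ref{sec:shatter}, leaves components of at most $K$ nodes. It covers the undecided nodes of each component by polylogarithmically many shallow cells.

\begin{theorem}\label{thm:shatter}
There is a randomized algorithm with $O(1)$-bit messages that runs in $O(\log K)$ rounds. It computes an independent set $I$, an induced subgraph $F$ that contains $U=V\setminus N[I]$, and a family of cells. W.h.p., every component of $F$ has at most $K$ nodes, and the cells form an $(N,\rho)$-cell system for $U$ in $F$ with $N=O(\log^2 n)$ and $\rho=O(\log\log K)$.
\end{theorem}

\paragraph{(B) From Cells to a Fractional Decomposition.} The second part, proved in Section~\ref{sec:frac}, treats each cell as one node. Its cost therefore depends on $\log N=O(\ell)$ and not on $\log K$.

\begin{theorem}\label{thm:frac}
Suppose we are given an $(N,\rho)$-cell system for $U$ in $F$, with $N\le\poly(\log n)$ and $\rho\ge1$. A deterministic \congest{} algorithm computes in $O(\ell^7\rho)$ rounds an $(m,D,\kappa)$-fractional decomposition of $U$ in $F$ with $m,\kappa=O(\ell)$ and $D=O(\ell^3\rho)$.
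\end{theorem}

\paragraph{(C) From a Fractional Decomposition to an MIS.} The third part, proved in Section~\ref{sec:boost}, is the main step. The parameters of the decomposition enter its running time only additively.

\begin{theorem}\label{thm:boost}
Let $F$ be an induced subgraph of $G$ whose components have at most $K$ nodes. Suppose we are given an $(m,D,\kappa)$-fractional decomposition of a set $U$ in $F$, with $1\le m,D,\kappa\le\poly(\log n)$. For every integer $1\le B\le\log n$, a randomized algorithm with $B$-bit messages computes an MIS of $G[U]$, w.h.p., in
\[
O\Bigl(\log K+\frac{\log n}{B}+m\kappa D\ell\Bigr)\ \text{rounds.}
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
Run the three parts in order. The union of the two independent sets from (A) and (C) is an MIS of $G$. With $B$-bit messages, one \congest{} round of part (B) takes $O(\log n/B)$ rounds. We have $\log K=O(\log\Delta+\ell)$ and $m\kappa D\ell=O(\ell^6\rho)$, so the total is
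\[
O\Bigl(\log\Delta+\frac{\log n}{B}\cdot\ell^7\rho\Bigr),\qquad\text{where }\rho=O\bigl(\log(\log\Delta+\ell)\bigr).
\]
Since $\rho=O(\ell)$, Theorem~\ref{thm:tradeoff} follows. For Theorem~\ref{thm:main}, take $B=\lfloor\log n\rfloor$. If $\log\Delta\le\ell^{14}$, then $\rho=O(\log\ell)$. Otherwise, $\ell^7\rho=O(\sqrt{\log\Delta}\cdot\log\log\Delta)=O(\log\Delta)$.
\end{proof}

\section{An MIS Process That Tolerates Pauses}\label{sec:process}

\paragraph{Intuition.} In the process of~\cite{gha16}, each node has a marking probability. The node halves it when the neighbors' probabilities have a large sum, and doubles it otherwise. From the viewpoint of a node $v$, each neighbor is of one of two kinds. Either it has a fair chance of joining the independent set when marked, or its probability is about to halve. Both kinds help $v$. We make every paused neighbor be of the second kind. Then $v$ makes progress whenever $v$ itself is active, no matter which other nodes are paused.

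\paragraph{The Process.} The state consists of an independent set $I$, a set $U$ of undecided nodes, and a value $p_v\in\{1/2,1/4,\dots\}$ for each $v\in U$. Write
\[
d_v=\sum_{u\in N(v)\cap U}p_u .
\]
An \emph{epoch} is a sequence of steps with a fixed set $A$ of \emph{active} nodes. The other nodes are \emph{paused}. One step does the following, where $d_v$ denotes the value at the start of the step.
\begin{enumerate}
\item Each $v\in U\cap A$ is marked with probability $p_v$, independently.
\item Each marked node without a marked neighbor joins $I$. It leaves $U$, and so do its active neighbors.
\item Each remaining $v\in U$ updates its probability. If $v\in A$ and $d_v<2$, then $p_v\gets\min\{2p_v,1/2\}$. Otherwise, $p_v\gets p_v/2$.
\end{enumerate}
The epoch ends with a \emph{clean-up}, in which paused nodes that have a neighbor in $I$ leave $U$.

Suppose that no node of $U$ lies in $N[I]$ when an epoch starts. Then $I$ stays independent, only nodes of $N[I]$ leave $U$, and the same condition holds after the clean-up. A step needs $O(1)$ bits per edge. A node reports whether it is marked, whether it joined $I$, whether it left $U$, and how its probability changed. Note that during an epoch, a paused node stays in $U$ and its probability evolves deterministically.

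\begin{definition}[potential]
Let $\gamma=1/1000$. For $v\in U$, define
\[
Z_v=\frac{\max\{d_v,1\}^2}{p_v}\qquad\text{and}\qquad\Psi_v=Z_v^{\gamma}.
\]
For $v\notin U$, set $Z_v=\Psi_v=0$.
\end{definition}

Every undecided node has $\Psi_v\ge1$. If all probabilities equal $1/2$, then $\Psi_v\le\Delta^{2\gamma}$. A clean-up does not increase any potential.

\begin{lemma}[One-Step Lemma]\label{lem:step}
Fix a state, an active set $A$, and a node $v\in U$. Let primes denote values after one step.
\begin{enumerate}
\item For every outcome of the marks, $\Psi'_v\le8^\gamma\Psi_v$.
\item If $v\in A$, there is a random variable $R_v\ge0$ with $\Psi'_v\le R_v\Psi_v$ and $\E[R_v]\le(2/3)^\gamma$. It is determined by the marks of the nodes within distance $2$ of $v$ in $G[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In one step, $d_v$ at most doubles and $p_v$ at worst halves. Hence $Z_v'\le8Z_v$, which is the first claim.

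For the second claim, call a node $u\in U$ \emph{light} if $u\in A$ and $d_u<2$. Let $s$ be the sum of $p_u$ over the light neighbors of $v$. All other undecided neighbors halve their probabilities, so
\begin{equation}\label{eq:drift}
d_v'\le 2s+\frac{d_v-s}{2}=\frac{d_v}{2}+\frac{3s}{2}.
\end{equation}
We distinguish four cases, using that $1-x\ge4^{-x}$ for $x\in[0,1/2]$.

\emph{Case 1: $s\ge1/10$.} Each probability is at most $1/2$, so some set $S$ of light neighbors has total probability in $[1/10,6/10]$. For $u\in S$, consider the event that $u$ is marked and no other node of $S\cup N(u)$ is marked. These events are disjoint. The event for $u$ has probability at least $p_u4^{-(0.6+2)}$. Their union $\mathcal E$ thus has probability at least $4^{-2.6}/10>1/400$. On $\mathcal E$, a neighbor of $v$ joins $I$, and the active node $v$ leaves $U$.

\emph{Case 2: $s<1/10$, $d_v<2$, and $p_v=1/2$.} Let $\mathcal E$ be the event that $v$ is marked and none of its neighbors is. It has probability at least $\frac12\cdot4^{-2}>1/400$. On $\mathcal E$, node $v$ leaves $U$.

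\emph{Case 3: $s<1/10$, $d_v<2$, and $p_v<1/2$.} By~\eqref{eq:drift}, we have $d_v'\le d_v/2+0.15\le\max\{d_v,1\}$. Since $p_v$ doubles, $Z_v'\le Z_v/2$.

\emph{Case 4: $s<1/10$ and $d_v\ge2$.} By~\eqref{eq:drift}, we have $\max\{d_v',1\}\le0.575\,d_v$. Since $p_v$ halves, $Z_v'\le2\cdot0.575^2Z_v\le\frac23Z_v$.

In Cases 3 and 4, take $R_v=(2/3)^\gamma$. In Cases 1 and 2, take $R_v=0$ on $\mathcal E$ and $R_v=8^\gamma$ otherwise. As $\gamma\ln12<1/400$, we get $\E[R_v]\le e^{-1/400}8^\gamma\le(2/3)^\gamma$. In both cases, $\mathcal E$ involves only marks within distance $2$ of $v$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $H$ be an induced subgraph of $G$. Run $T$ steps with all nodes active, starting from $U=V(H)$ and $p_v=1/2$ for all $v$. If $S$ is $5$-separated in $H$, then
\[
\Pr[\text{all nodes of $S$ are still undecided}]\le\bigl(\Delta^2(2/3)^T\bigr)^{\gamma|S|}.
\]
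\end{corollary}

\begin{proof}
Condition on the state before a step, and suppose that $S\subseteq U$. The variables $R_v$ for $v\in S$ depend on disjoint sets of marks, so they are independent. Hence $\E[\prod_{v\in S}\Psi'_v]\le(2/3)^{\gamma|S|}\prod_{v\in S}\Psi_v$. The same holds if $S\not\subseteq U$, as both sides are zero. The product starts at no more than $\Delta^{2\gamma|S|}$, and it is at least $1$ while $S\subseteq U$. Apply Markov's inequality.
\end{proof}

\section{Shattering into Few Cells}\label{sec:shatter}
This section proves Theorem~\ref{thm:shatter}. We run the process twice. The second run lets us measure all distances inside the graph $F$ left by the first. For a recent general treatment of shattering arguments, see~\cite{ghmn26}.

\begin{proof}[Proof of Theorem~\ref{thm:shatter}]
Let $t=\lceil\log n\rceil$, so that $K=\Delta^5t$.

\paragraph{Small components.} Run the process on $G$ for $T_1=O(\log\Delta)$ steps with all nodes active, where $T_1$ satisfies $(\Delta^2(2/3)^{T_1})^\gamma\le2^{-c-1}/(4\Delta^5)$. Let $F$ be the subgraph induced by the undecided nodes.

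Suppose that a component $\Gamma$ of $F$ has more than $K$ nodes. We grow a set $S\subseteq\Gamma$ from a single node. A ball of radius $4$ in $G$ has at most $\Delta^5$ nodes. So while $|S|<t$, the balls of radius $4$ around $S$ do not cover $\Gamma$. Since $\Gamma$ is connected, it has a node at distance exactly $5$ from $S$ in $G$, and we add this node to $S$.

We end with $t$ undecided nodes that are $5$-separated in $G$. They form a connected set in the graph that joins nodes at distance exactly $5$. That graph has maximum degree at most $\Delta^5$, so it has at most $n(4\Delta^5)^t$ connected sets of size $t$. By Corollary~\ref{cor:product} and a union bound, such a component $\Gamma$ exists with probability at most $n2^{-(c+1)t}\le n^{-c}$.

\paragraph{Few balls.} Fix $F$, and assume that its components have at most $K$ nodes. Reset all probabilities to $1/2$. Run the process on $F$ for $T_2=O(\log K)$ steps with all nodes active, where $(\Delta^2(2/3)^{T_2})^\gamma\le2^{-c-1}/K$. Let $U$ be the set of nodes that are still undecided, and let $I$ be the union of the independent sets from both runs.

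Each component of $F$ has at most $K^t$ subsets of size $t$. By Corollary~\ref{cor:product}, with probability at least $1-n^{-c}$, no component contains $t$ nodes of $U$ that are $5$-separated in $F$. Assume this holds, and consider a maximal $5$-separated subset of $U$. It lets us split $U$ into \emph{parts}, fewer than $t$ in each component, such that any two nodes of a part are within distance $8$ in $F$. The parts are used only in the analysis.

\paragraph{Few centers.} Let $\lambda=3(c+2)\ln n$, $s_i=4\lambda K^{2^{-i}}$, and $X_0=U$. Given $X_i$, sample each of its nodes independently with probability $\sqrt{\lambda/s_i}$. Let $X_{i+1}$ consist of the sampled nodes and of those nodes of $X_i$ that have no sampled node within distance $8$ in $F$. This takes $8$ rounds with one-bit messages.

We claim that w.h.p., each part has at most $s_i$ nodes in $X_i$. This is clear for $i=0$. Assume it for $i$, and put $\mu=\sqrt{\lambda s_i}$. Then $\mu\ge\lambda$ and $s_{i+1}=2\mu$. A part with fewer than $\mu$ nodes in $X_i$ satisfies the claim for $i+1$. Any other part contains a sampled node, except with probability $e^{-\lambda}$, and in that case only its sampled nodes stay. Their expected number is at most $\mu$. By a Chernoff bound, there are at most $2\mu$ of them, except with probability $e^{-\lambda/3}$. A union bound over parts and iterations proves the claim.

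Stop after $r=\lceil\log\log K\rceil$ iterations. Then $s_r\le8\lambda$, so each component contains at most $N=\lceil8\lambda t\rceil=O(\log^2n)$ nodes of $X_r$. Every node of $X_i$ is within distance $8$ of $X_{i+1}$. Hence every node of $U$ is within distance $\rho=8r$ of $X_r$ in $F$. Run a breadth-first search of depth $\rho$ in $F$ from all of $X_r$ at once, in which each newly reached node picks one parent. The resulting trees are the cells.
\end{proof}

\section{From Cells to a Fractional Decomposition}\label{sec:frac}
This section proves Theorem~\ref{thm:frac}. We first find one clustering that loses little weight, and then repeat with updated weights. We may assume $N\ge2$.

\begin{lemma}[Weighted Clustering Lemma]\label{lem:carve}
Suppose that each cell of an $(N,\rho)$-cell system in $F$ has an integer weight in $[1,W]$, where $N,W\le\poly(\log n)$ and $\rho\ge1$. A deterministic \congest{} algorithm computes in $O(\ell^6\rho)$ rounds a clustering of depth $O(\ell^3\rho)$ and congestion $O(\ell)$ whose clusters are unions of cells. In each component of $F$, the unclustered cells carry at most a $1/40$ fraction of the weight.
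\end{lemma}

\paragraph{Intuition.} As in~\cite{rg20}, we repeatedly color the clusters red and blue. Blue clusters absorb red cells until they can afford to delete their red boundary. In~\cite{rg20} the colors are the bits of the identifiers, and here there are too many such bits. Following~\cite{ggr21}, we use a balanced coloring instead. Then $O(\log N)$ phases suffice.

\subsection{Balanced Coloring}
During the construction, we maintain disjoint unions of cells, each with a rooted tree and a unique identifier. We call them clusters even though they may still be adjacent. The \emph{cluster graph} has one node for each cluster, and it joins two clusters if they contain adjacent cells.

\begin{lemma}\label{lem:balanced}
With $O(\log^*n)$ tree operations on $O(\log n)$-bit values and $O(\log^*n)$ further rounds, the clusters can be colored red and blue so that the following holds. In each component of the cluster graph with at least two clusters, each color is used by at most $2/3$ of the clusters.
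\end{lemma}

\begin{proof}
Each cluster broadcasts its identifier, and neighboring nodes compare identifiers. Isolated clusters take any color. Every other cluster $X$ selects one edge to a different cluster $\pi(X)$. The Cole--Vishkin algorithm~\cite{cv86,gps88} assigns labels from $\{1,\dots,6\}$ so that $X$ and $\pi(X)$ always differ. It has $O(\log^*n)$ iterations, and in each of them $X$ only needs to learn the current label of $\pi(X)$.

For $j=1,\dots,6$, each unmatched cluster $X$ with label $j$ sends a request to $\pi(X)$. An unmatched cluster that receives requests is matched to one of the senders. No cluster both sends and receives for the same $j$. At the end, $\pi(X)$ is matched for every unmatched $X$, and we call such an $X$ a \emph{follower} of $\pi(X)$.

Give the two clusters of each matched pair different colors. Each matched cluster numbers its followers. It gives the odd ones the opposite color and the even ones its own color. A matched cluster and its followers then have a surplus of $0$ or $1$ in that cluster's color. So within a matched pair together with all its followers, the two color counts differ by at most one. Such a group has at least two clusters, so each color takes at most $2/3$ of it. The groups partition each component that has at least two clusters.
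\end{proof}

\subsection{One Clustering}
\begin{proof}[Proof of Lemma~\ref{lem:carve}]
Let
\[
J=\lceil\log_{3/2}N\rceil=O(\ell),\qquad \theta=\frac1{40J},\qquad S=\lfloor\log_{1+\theta}(NW)\rfloor+1=O(\ell^2).
\]
Initially, each cell is its own cluster, with the cell as its tree and the identifier of its root. A cluster keeps its identifier throughout and is discarded if it becomes empty. There are $J$ phases. Each phase colors the clusters by Lemma~\ref{lem:balanced} and then repeats the following $S$ times.
\begin{enumerate}
\item Each cell of a red cluster that is adjacent to a blue cluster chooses one edge to a blue cluster. It \emph{proposes} to that cluster by sending its weight over the edge.
\item A blue cluster $Y$ of weight $w(Y)$ \emph{accepts} if its proposals have total weight more than $\theta w(Y)$. The proposing cells then move to $Y$. Each is re-rooted at its end of the chosen edge and attached to the tree of $Y$ by that edge. It also stays in the tree of its old cluster.
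\item Otherwise $Y$ \emph{rejects}, and the cells that proposed to it are deleted. They stay in their trees as relays.
\end{enumerate}

\emph{Separation.} In each repetition, every red cell adjacent to a blue cluster turns blue or is deleted, and no cell turns red. So once a blue cluster rejects, it has no red neighbor and does not change for the rest of the phase. Each acceptance multiplies its weight by more than $1+\theta$, and this weight lies in $[1,NW]$. Hence each blue cluster rejects within the $S$ repetitions. At the end of the phase, no red cluster is adjacent to a blue one.

Cells move only between clusters that were in the same component of the cluster graph when the phase began. Therefore each new component is contained in an old component, and it has a single color. If the old component had at least two clusters, the new one has at most $2/3$ as many. After $J$ phases, every component is a single cluster.

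\emph{Weight.} In one phase, a blue cluster $Y$ deletes cells at most once, and their weight is at most $\theta w(Y)$. Blue cells neither move nor get deleted during the phase. So the phase deletes at most a $\theta$ fraction of the initial weight of each component of $F$. All phases together delete at most a $J\theta=1/40$ fraction.

\emph{Trees.} A cell never returns to a cluster that it left, because after that phase its old and new clusters lie in different components. So the trees remain trees. A repetition increases the depth by at most $2\rho+1$, which gives depth $D=O(JS\rho)=O(\ell^3\rho)$. A cell moves at most once per phase. Hence an edge inside a cell lies in at most $J+1$ trees, and an edge between cells lies in at most $2J$ trees.

\emph{Time.} A repetition needs $O(\rho)$ rounds inside the cells and $O(1)$ tree operations on $O(\ell)$-bit values. Since $J\ell=O(\log n)$, it takes $O(D)$ rounds by~\eqref{eq:treeop}. The coloring takes $O(JD\log^*n)=O(\ell^2D)$ rounds per phase. The total is $O(J\ell^2D)=O(\ell^6\rho)$.
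\end{proof}

\subsection{Covering Every Cell Often}
\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Apply Lemma~\ref{lem:carve} a total of $m=\lceil20\log N\rceil$ times, each time to the original cell system. In each call, a cell has weight $2^x$, where $x$ is the number of earlier calls that left it unclustered. The weights are at most $2^m\le\poly(\log n)$.

Each call multiplies the total weight of a component by at most $1+1/40$. So a cell that is unclustered $x$ times in total satisfies $2^x\le N(1+1/40)^m$. This gives
\[
x\le\log N+\frac{m\log e}{40}\le\frac m{20}+\frac m{20}=\frac m{10}.
\]
Every node of $U$ lies in a cell, so the $m$ clusterings form the required decomposition.
\end{proof}

\section{From a Fractional Decomposition to an MIS}\label{sec:boost}
This section proves Theorem~\ref{thm:boost}.

\paragraph{Intuition.} A node that is active in nine tenths of the steps has its expected potential shrink exponentially. By itself, this gives error probability $2^{-\Omega(T)}$ after $T$ steps. Choosing the best of $\Theta(B)$ copies controls the $B$-th moment of the potential, which improves the error probability to $2^{-\Omega(BT)}$. The choice requires a convergecast. We make each epoch as long as this convergecast, so that choosing costs only a constant factor in time.

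\subsection{The Algorithm}
Let $\fC_1,\dots,\fC_m$ be the given clusterings, and set $P=\lceil20/\gamma\rceil\cdot\kappa D\ell$. Let $Q$ be the smallest multiple of $m$ such that
\begin{equation}\label{eq:Q}
\frac{\gamma QP}{10}\ge2\log K+\frac{(c+1)\log n}{B}.
\end{equation}
Start the process on $G[U]$ with an empty independent set and all probabilities equal to $1/2$. We run $Q$ epochs of $P$ steps each, using the clusterings in cyclic order. The total number of steps is
\[
T=QP=O\Bigl(\log K+\frac{\log n}{B}+m\kappa D\ell\Bigr).
\]

\begin{definition}[normalized potential]
Suppose that a node $v$ has so far been active in $a_v$ steps and paused in $b_v$ steps. Its normalized potential is
\[
\Phi_v=\Psi_v\cdot(3/2)^{\gamma a_v}\cdot8^{-\gamma b_v}.
\]
For a set $X$ of nodes, let $\Phi(X)=\sum_{v\in X}\Phi_v$.
\end{definition}

By Lemma~\ref{lem:step}, a step in which $v$ is paused never increases $\Phi_v$. A step in which $v$ is active does not increase it in expectation.

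In an epoch with clustering $\fC$, the active nodes are the clustered ones. The epoch is carried out as follows.
\begin{enumerate}
\item Each undecided node tells its neighbors its probability and whether it is active.
\item Each cluster $C\in\fC$ simulates $2B$ independent copies of the $P$ steps, all from the current state. Let $Y_C^{(j)}$ be the value of $\Phi(C)$ after the last step of copy $j$.
\item The root of $T_C$ learns estimates $\widehat Y_C^{(j)}\in[Y_C^{(j)},2Y_C^{(j)}]$. It broadcasts an index $j$ whose estimate is smallest.
\item The nodes of $C$ adopt their states from copy $j$. Paused nodes divide their probabilities by $2^P$. Then the clean-up is performed.
\end{enumerate}

\begin{lemma}\label{lem:impl}
One epoch takes $O(P)$ rounds with $B$-bit messages. Its result is the result of an epoch of the process of Section~\ref{sec:process}, for some outcome of the marks.
\end{lemma}

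\begin{proof}
Every undecided neighbor of an undecided node of $C$ is either in $C$ or paused. Paused nodes are never marked, stay undecided until the clean-up, and halve their probabilities in each step. So the states and potentials of the nodes of $C$ depend only on the marks inside $C$. Each cluster can therefore simulate its copies alone. Moreover, the marks of the chosen copies together define one run of the process.

Each probability is $2^{-i}$ with $i\le T+1\le\poly(\log n)$, so item 1 sends $O(\ell)$ bits per edge. One step of all $2B$ copies sends $O(B)$ bits per edge, so item 2 takes $O(P)$ rounds.

For item 3, let $\eta=1/(2D+2)$. For each $j$, every node of $T_C$ adds up the values reported by its children. If it belongs to $C$, it also adds its own $\Phi_v$ from copy $j$. It rounds a nonzero sum up to an integer power of $1+\eta$ and reports the exponent to its parent. The value at the root exceeds the true sum by a factor of at most $(1+\eta)^{D+1}\le2$.

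All nonzero values lie between $2^{-O(T)}$ and $2^{O(T)}$. So an exponent has $O(\log(DT))=O(\ell)$ bits, and a full report has $O(B\ell)$ bits. By~\eqref{eq:treeop}, the convergecast and the broadcast take $O(\kappa D\ell)=O(P)$ rounds. Item 4 takes $O(1)$ rounds.
\end{proof}

\subsection{Analysis}
\begin{lemma}[Moment Lemma]\label{lem:moment}
Fix the state before an epoch and a component $\Gamma$ of $F$. Let $\Phi$ and $\Phi'$ denote the normalized potentials before and after the epoch. Then
\[
\E\bigl[\Phi'(\Gamma)^B\bigr]\le\bigl(4\Phi(\Gamma)\bigr)^B.
\]
\end{lemma}

\begin{proof}
Write $\|X\|_B=\E[X^B]^{1/B}$. Consider a cluster $C$, and let $y=\Phi(C)$ and $Y^*=\min_jY_C^{(j)}$. If $y=0$, then $\Phi'(C)=0$. Suppose that $y>0$.

All nodes of $C$ are active throughout the epoch. Applying Lemma~\ref{lem:step} to each of the $P$ steps gives $\E[Y_C^{(j)}]\le y$. The $2B$ copies are independent, so Markov's inequality yields $\Pr[Y^*>xy]\le x^{-2B}$ for all $x\ge1$. Therefore
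\[
\E\bigl[(Y^*/y)^B\bigr]\le1+\int_1^\infty\Pr\bigl[(Y^*/y)^B>z\bigr]\,dz\le1+\int_1^\infty z^{-2}\,dz=2.
\]
The chosen copy has value at most $2Y^*$, and the clean-up does not increase it. Hence
\[
\|\Phi'(C)\|_B\le2\cdot2^{1/B}y\le4\Phi(C).
\]

A paused node $v$ satisfies $\Phi'_v\le\Phi_v$ with certainty, by Lemma~\ref{lem:impl} and the first part of Lemma~\ref{lem:step}. Each cluster lies in one component of $F$, because its tree is connected. So $\Gamma$ is a disjoint union of clusters and paused nodes. The triangle inequality for $\|\cdot\|_B$ now gives $\|\Phi'(\Gamma)\|_B\le4\Phi(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
By Lemma~\ref{lem:impl}, the algorithm takes $O(T)$ rounds. It maintains an independent set, and every node that leaves $U$ is in this set or adjacent to it. It remains to show that w.h.p., no node is undecided at the end.

Fix a component $\Gamma$ of $F$. Initially, $\Phi(\Gamma)\le K\Delta^{2\gamma}\le K^2$. By Lemma~\ref{lem:moment}, its final value satisfies
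\[
\E\bigl[\Phi(\Gamma)^B\bigr]\le\bigl(4^QK^2\bigr)^B.
\]
Since $m$ divides $Q$, every node of the initial set $U$ is active in at least $9T/10$ steps and paused in at most $T/10$ steps. If such a node $v$ is undecided at the end, then $\Psi_v\ge1$, and so
\[
\Phi_v\ge\bigl((3/2)^{9/10}\cdot8^{-1/10}\bigr)^{\gamma T}\ge2^{\gamma T/5}.
\]
Also, $P\ge20/\gamma$ implies $4^Q\le2^{\gamma T/10}$. By Markov's inequality and~\eqref{eq:Q}, the probability that $\Gamma$ contains an undecided node is at most
\[
\bigl(4^QK^2\,2^{-\gamma T/5}\bigr)^B\le\bigl(K^2\,2^{-\gamma T/10}\bigr)^B\le n^{-c-1}.
\]
A union bound over the at most $n$ components completes the proof.
\end{proof}

\subsection{The Bandwidth Term Is Necessary}
For completeness, we include the following standard argument. See~\cite{koss06} for lower bounds of this kind.

\begin{proposition}\label{prop:bits}
An algorithm with $B$-bit messages that computes an MIS with constant probability needs $\Omega(\log n/B)$ rounds, even on perfect matchings.
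\end{proposition}

\begin{proof}
Consider an $R$-round algorithm, and fix the random bits of the identifiers $1,\dots,n$, where $n$ is even. Run a node of degree one against a partner that, in every round, sends the same message as the node itself. Call the resulting messages and output the \emph{type} of its identifier. Two matched nodes of the same type produce the same output, which is an error.

There are at most $2^{(B+1)R+1}$ types. If this is at most $n^{1/4}$, then some type has $s\ge n^{3/4}$ identifiers. A uniformly random perfect matching has no edge among them with probability at most $\prod_{i=1}^{s}(1-(s-i)/n)=o(1)$. By averaging over the random bits, there is a fixed matching on which the algorithm fails with probability $1-o(1)$.
\end{proof}

\section{Applications}\label{sec:apps}
Both applications first reduce the degree and then call Theorem~\ref{thm:main}. Ghaffari~\cite{gha16} combined the same reductions with his \local{} algorithm.

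\subsection{Sparse Graphs}
\begin{lemma}[\cite{beps}]\label{lem:beps}
Let $G$ have arboricity at most $\alpha$, and let $\tau\ge(\alpha\log n)^8$. A randomized \congest{} algorithm finds in $O(1+\log n/\log\tau)$ rounds an independent set $I$ such that, w.h.p., $G-N[I]$ has maximum degree at most $\alpha\tau$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:arb}]
Apply Lemma~\ref{lem:beps} with $\tau=\max\{(\alpha\log n)^8,2^{\sqrt{\log n}}\}$. This takes $O(\sqrt{\log n})$ rounds. Theorem~\ref{thm:main} then handles $G-N[I]$ in $O(\log(\alpha\tau))+\poly(\log\log n)=O(\log\alpha+\sqrt{\log n})$ rounds.
\end{proof}

\subsection{Ruling Sets}
\begin{lemma}[\cite{kp12,bkp14}]\label{lem:kp}
For every $f\ge2$, a randomized \congest{} algorithm finds in $O(1+\log\Delta/\log f)$ rounds a dominating set that, w.h.p., induces a subgraph of maximum degree $O(f\log n)$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:ruling}]
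For $i=1,\dots,\beta-1$, apply Lemma~\ref{lem:kp} with $\log f_i=(\log\Delta)^{1-i/\beta}$, and pass to the subgraph induced by the dominating set. Each call takes $O(\log^{1/\beta}\Delta+\ell)$ rounds. The last subgraph has maximum degree $2^{O(\log^{1/\beta}\Delta+\ell)}$, and every node of $G$ is within distance $\beta-1$ of it. An MIS of this subgraph is therefore a $\beta$-ruling set of $G$. Theorem~\ref{thm:main} finds one within the claimed time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abi} N.~Alon, L.~Babai, and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J.~Algorithms}, 1986.
\bibitem{aglp} B.~Awerbuch, A.~Goldberg, M.~Luby, and S.~Plotkin. Network decomposition and locality in distributed computation. \emph{FOCS}, 1989.
\bibitem{beps} L.~Barenboim, M.~Elkin, S.~Pettie, and J.~Schneider. The locality of distributed symmetry breaking. \emph{J.~ACM}, 2016.
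\bibitem{bkp14} T.~Bisht, K.~Kothapalli, and S.~Pemmaraju. Brief announcement: Super-fast $t$-ruling sets. \emph{PODC}, 2014.
\bibitem{cv86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 1986.
\bibitem{ddmp26} D.~Dey, F.~Dufoulon, W.~K.~Moses~Jr., and G.~Pandurangan. Smoothed analysis for distributed MIS. arXiv:2611.16302, 2026.
\bibitem{gv07} B.~Gfeller and E.~Vicari. A randomized distributed algorithm for the maximal independent set problem in growth-bounded graphs. \emph{PODC}, 2007.
\bibitem{gha16} M.~Ghaffari. An improved distributed algorithm for maximal independent set. \emph{SODA}, 2016.
\bibitem{gha19} M.~Ghaffari. Distributed maximal independent set using small messages. \emph{SODA}, 2019.
\bibitem{gg24} M.~Ghaffari and C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. \emph{FOCS}, 2024.
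\bibitem{gghir} M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. \emph{SODA}, 2023.
\bibitem{ggr21} M.~Ghaffari, C.~Grunau, and V.~Rozho\v{n}. Improved deterministic network decomposition. \emph{SODA}, 2021.
\bibitem{ghmn26} M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin. Robust shattering arguments. arXiv:2606.27847, 2026.
\bibitem{gp19} M.~Ghaffari and J.~Portmann. Improved network decompositions using small messages with applications on MIS, neighborhood covers, and beyond. \emph{DISC}, 2019.
\bibitem{gps88} A.~Goldberg, S.~Plotkin, and G.~Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J.~Discrete Math.}, 1988.
\bibitem{ks25} S.~Khoury and A.~Schild. Round elimination via self-reduction: Closing gaps for distributed maximal matching. \emph{FOCS}, 2025.
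\bibitem{ks26} S.~Khoury and A.~Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.
\bibitem{koss06} K.~Kothapalli, M.~Onus, C.~Scheideler, and C.~Schindelhauer. Distributed coloring in $\tilde O(\sqrt{\log n})$ bit rounds. \emph{IPDPS}, 2006.
\bibitem{kp12} K.~Kothapalli and S.~Pemmaraju. Super-fast 3-ruling sets. \emph{FSTTCS}, 2012.
\bibitem{ls93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 1993.
\bibitem{luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J.~Comput.}, 1986.
\bibitem{mpu23} Y.~Maus, S.~Peltonen, and J.~Uitto. Distributed symmetry breaking on power graphs via sparsification. \emph{PODC}, 2023.
\bibitem{mrsz} Y.~M\'etivier, J.~M.~Robson, N.~Saheb-Djahromi, and A.~Zemmari. An optimal bit complexity randomized distributed MIS algorithm. \emph{Distributed Computing}, 2011.
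\bibitem{rg20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. \emph{STOC}, 2020.
\end{thebibliography}

\end{document}
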